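# How many observations it takes to reject an equidistribution of unknown size

Claude

*Autonomous unpublished manuscript*

## Abstract

**Motivation:** A test of whether all species in a population are equally probable often has to work without knowing how many species there are. The number of observations needed has so far been known only up to constant factors.

**Results:** We determine the constant. Consider $M$ observations and alternatives with at most $N$ species, at total variation distance at least $\varepsilon$ from every equidistribution. As $N\to\infty$ and $\varepsilon\to0$, the best power that can be guaranteed at level $\alpha$ is asymptotically $\Phi(u-z_\alpha)$, where

$$u^2=\frac{8\varepsilon^4M^2}{N}\,h\!\left(\frac MN\right),\qquad h(x)=1-\frac{x^2/2}{e^x-1-x}.$$

This holds whether $M/N$ is small, moderate or large. The factor $h$ is the exact cost of not knowing the number of species. The bound is attained by one conditional test, which uses neither $N$ nor $\varepsilon$ and keeps its level at every sample size.

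## 1 Introduction

Counts of transcripts, sequence words or captured animals are routinely compared with a model in which all species are equally probable. The comparison is hardest when many species are missing from the sample, because their number $N$ is then uncertain too. Pöschel and Freund (2002) proposed to estimate $N$ separately from the species seen once, twice, and so on, and to reject the model when these estimates disagree. They illustrated the criterion on surrogate data but did not determine its error probabilities.

Batu and Canonne (2017) studied the question under the name *generalized uniformity testing*. The best result known to us is that of Diakonikolas, Kane and Stewart (2018). They showed that the number of observations needed to detect a distance $\varepsilon$ is of order $N^{2/3}\varepsilon^{-4/3}+N^{1/2}\varepsilon^{-2}$. Their constants are unspecified, and their procedure treats three ranges of $\varepsilon$ separately. Sharp constants have been obtained when the set of species is given in advance (Gupta and Price, 2022; Kipnis, 2023, 2026), by tests that use $N$.

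We find the optimal power, and hence the optimal sample size up to a factor $1+o(1)$, when the set of species is unknown. The test we use is classical in substance. It is a conditional dispersion test for truncated Poisson counts (Rao and Chakravarti, 1956), based on the sufficiency of the number of observed species (Harris, 1968). Dispersion tests are also known to be locally optimal against Poisson mixtures (see Gu, Koenker and Volgushev, 2013). What is new is the sharp bound for all tests, and the proof that this test attains it against all alternatives at every sampling density.

## 2 System and methods

We draw $M$ individuals independently from a distribution $p=(p_1,p_2,\dots)$. Species $i$ occurs $M_i$ times. The null hypothesis is that $p$ is the equidistribution $U_S$ on some finite set $S$. Put

$$F_r=\sum_ip_i^r,\qquad \operatorname{dist}(p)=\inf_S\tfrac12\|p-U_S\|_1 .$$

The alternatives must be restricted in size, since a sample without repetitions says nothing about $p$. We use the class

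$$\mathcal A(N,\varepsilon)=\{p:\ \operatorname{dist}(p)\ge\varepsilon,\ F_2\ge1/N\}.$$

The condition $F_2\ge 1/N$ holds for every distribution on at most $N$ species. It also admits populations with arbitrarily many rare species.

We write $\Phi$ for the standard normal distribution function, $z_\alpha=\Phi^{-1}(1-\alpha)$, and

$$\varphi(x)=\frac{1-e^{-x}}x,\qquad h(x)=1-\frac{x^2/2}{e^x-1-x},\qquad \sigma(x)^2=2Mx\,h(x). \tag{1}$$

The function $h$ increases from 0 to 1, with $h(x)\sim x/3$ at zero. Thus $h(x)\asymp x/(1+x)$, and $h(x')/h(x)\to1$ uniformly as $x'/x\to1$.

### 2.1 Finite size statistics

The test uses the number of observed species and the number of coinciding ordered pairs,

$$D=\#\{i:M_i\ge1\},\qquad C=\sum_iM_i(M_i-1).$$

The sample partitions the $M$ individuals into $D$ blocks. Under an equidistribution on $n$ species, each partition into $d$ blocks has probability $n(n-1)\cdots(n-d+1)/n^M$. Given $D=d$, all these partitions are therefore equally likely, whatever $n$ is.

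Let $C_\alpha(M,d)$ be the $(1-\alpha)$-quantile of $C$ for a uniformly random partition into $d$ blocks. The criterion is

$$\text{reject if}\quad C>C_\alpha(M,D). \tag{2}$$

Its level is at most $\alpha$ for every $M$ and every equidistribution. The quantile can be read off from the generating polynomial $Q_{M,d}$ of $C$ over all such partitions. Removing the block of the first individual gives

$$Q_{m,d}(z)=\sum_{k=1}^m\binom{m-1}{k-1}z^{k(k-1)}Q_{m-k,d-1}(z),$$

with $Q_{0,0}=1$ and $Q_{m,d}=0$ if exactly one index is zero.

For example, $Q_{10,7}(z)=3150z^6+2520z^8+210z^{12}$. A sample with one species seen four times and six seen once has the exact $P$-value $210/5880=1/28$.

For larger samples, let $\theta(M,d)$ solve $\varphi(\theta)=d/M$, with $\theta=0$ if $d=M$. Lemma 3 below gives $C_\alpha\approx M\theta+z_\alpha\sigma(\theta)$. Like the criterion of Pöschel and Freund, the test thus compares estimates of the number of species, here $M^2/C$ and $M/\theta(M,D)$.

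## 3 Results

Define

$$u=2\varepsilon^2\sigma(M/N),\qquad\text{that is,}\qquad u^2=\frac{8\varepsilon^4M^2}N\,h(M/N). \tag{3}$$

**Theorem.** *Fix $\alpha\in(0,1)$. Let $(M,N,\varepsilon)$ vary along any sequence with $N\to\infty$, $\varepsilon\to0$ and $u\to u_0\in(0,\infty)$.*

*(a) The test (2) satisfies*

$$\liminf\ \inf_{p\in\mathcal A(N,\varepsilon)}P_p(\text{reject})\ \ge\ \Phi(u_0-z_\alpha). \tag{4}$$

*(b) Every sequence of tests, possibly randomised, with level at most $\alpha$ under all equidistributions satisfies*

$$\limsup\ \inf_{p\in\mathcal A(N,\varepsilon)}P_p(\text{reject})\ \le\ \Phi(u_0-z_\alpha). \tag{5}$$

*Part (b) remains true if both hypotheses are restricted to distributions supported in $\{1,\dots,N\}$.*

**Corollary.** *Fix $\alpha,\beta>0$ with $z=z_\alpha+z_\beta>0$. Let $M_{\min}$ be the smallest sample size at which some test of level $\alpha$ has power at least $1-\beta$ throughout $\mathcal A(N,\varepsilon)$. As $N\to\infty$ and $\varepsilon\to0$, at any relative speed,*

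$$M_{\min}\sim N\lambda_0,\qquad\text{where}\qquad\lambda_0^2\,h(\lambda_0)=\frac{z^2}{8\varepsilon^4N}. \tag{6}$$

*The test (2) achieves this power with $(1+o(1))M_{\min}$ observations. In particular,*

$$M_{\min}\sim\Big(\frac{3z^2}8\Big)^{1/3}\frac{N^{2/3}}{\varepsilon^{4/3}}\quad\text{if }\varepsilon^4N\to\infty,\qquad M_{\min}\sim\frac z{\sqrt8}\,\frac{N^{1/2}}{\varepsilon^2}\quad\text{if }\varepsilon^4N\to0 .$$

To deduce the corollary, fix $\eta\in(0,1)$. At $M=(1+\eta)N\lambda_0$ the value of $u$ is bounded and at least $(1+\eta)z$. At $M=(1-\eta)N\lambda_0$ it is bounded away from zero and at most $(1-\eta)z$. Rounding is negligible since $N\lambda_0\to\infty$. Apply the theorem along subsequences, noting that a test may always discard observations.

For a known set of species, the corresponding signal-to-noise ratio satisfies $u^2=8\varepsilon^4M^2/N$ (Kipnis, 2023). Not knowing the set therefore multiplies $u^2$ by $h(M/N)$:

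| $M/N$ | 0.5 | 1 | 2 | 5 | 10 |
|---|---|---|---|---|---|
| $h(M/N)$ | 0.16 | 0.30 | 0.54 | 0.91 | 0.998 |

## 4 Derivation of Eqs. (4) and (5)

We pass to subsequences freely. This is legitimate because it suffices to prove each bound along some further subsequence of any given one. Write $\sigma_*=\sigma(M/N)$. Equation (3) and the assumptions give

$$\sigma_*\to\infty,\qquad M^2/N\to\infty,\qquad \varepsilon^2M\ge u\sqrt{N/8},\qquad\varepsilon^2M/N\to0. \tag{7}$$

For the last relation, note that $\varepsilon^2M/N=O(N^{-1/2})$ when $M\ge N$.

### 4.1 Conditioning on the sample size

We use two families of independent variables $X_j$. In both, the total $T=\sum X_j$ has mean $M$.

* **(P)** $X_j$ is Poisson with mean $Mp_j$. Given $T=M$, the $X_j$ are distributed as the counts $M_j$.
* **(Z)** $X_1,\dots,X_d$ are Poisson with parameter $\theta=\theta(M,d)$, conditioned to be positive, where $d<M$. Given $T=M$, they are distributed as the block sizes of a uniform partition into $d$ blocks, in random order. Indeed, both laws are proportional to $\prod_j1/k_j!$.

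Let $v_j=\operatorname{Var}X_j$ and $\tau^2=\sum v_j$. In (Z), the product formula for $\sinh$ gives

$$Ez^{X_j}=z\,e^{\theta(z-1)/2}\prod_{k\ge1}\frac{4\pi^2k^2+\theta^2z^2}{4\pi^2k^2+\theta^2}.$$

So $X_j-1$ is a Poisson variable of mean $\theta/2$ plus twice a sum of independent Bernoulli variables. Since $EX_j-1=1/\varphi(\theta)-1\le\theta$, we get $v_j\asymp\theta$ and $\tau^2\asymp M-d$.

In both families it follows that, for an absolute constant $c>0$,

$$|Ee^{isX_j}|\le e^{-cv_js^2}\quad(|s|\le\pi),\qquad E(X_j-EX_j)^4=O(v_j+v_j^2), \tag{8}$$

and that $(T-M)/\tau$ is asymptotically standard normal whenever $\tau\to\infty$. The next lemma uses Bartlett's Fourier method for conditional limits (Holst, 1981; Janson, 2001; Kipnis, 2026).

**Lemma 1.** *Let $Y_j=f_j(X_j)$ have mean zero, and let $Y=\sum Y_j$.*

*(i) If $\tau$ exceeds an absolute constant and $\max v_j\le\tau^2/2$, then $E[Y^2\mid T=M]=O(\sum EY_j^2)$.*

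*(ii) Suppose that $\tau\to\infty$, $\max v_j=o(\tau^2)$, $\sum EY_j^2\to1$, $\sum EY_j^4\to0$ and $\operatorname{Cov}(Y,T)=o(\tau)$. Then, given $T=M$, $Y$ is asymptotically standard normal.*

*Proof.* Fourier inversion, (8) and dominated convergence give $\tau P(T=M)\to(2\pi)^{-1/2}$ as $\tau\to\infty$. They also show that a partial sum of the $X_j$ with variance at least $\tau^2/4$ takes any given value with probability $O(1/\tau)$.

For (i), split the indices into two sets, each carrying at least a quarter of $\tau^2$. By the two bounds just obtained, the conditional law of the variables in either set has a bounded density with respect to their unconditional law. Bound the second moments of the two parts of $Y$ separately.

For (ii), fix $k$ and split the indices into $k$ groups, each carrying $(1+o(1))\tau^2/k$. One group $B$ has $\sum_BEY_j^2\le(1+o(1))/k$. Put $Y'=\sum_{j\notin B}Y_j$. Along a subsequence, $\operatorname{Var}Y'\to v\in[1-1/k,1]$ and $\operatorname{Cov}(Y',T)/\tau\to r$. The Cauchy–Schwarz inequality on $B$ gives $|r|\le1/k$. By Lyapunov's theorem, $(Y',(T-M)/\tau)$ is asymptotically bivariate normal. Now

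$$E[e^{itY'}\mid T=M]=\frac1{2\pi\tau P(T=M)}\int_{-\pi\tau}^{\pi\tau}Ee^{itY'+is(T-M)/\tau}\,ds .$$

The factors belonging to $B$ bound the integrand by $e^{-cs^2/(2k)}$, so the right side tends to $e^{-(v-r^2)t^2/2}$. By (i), $E[(Y-Y')^2\mid T=M]=O(1/k)$. Let $k\to\infty$. ∎

### 4.2 The weight of a species

Fix $\lambda>0$ and write $h=h(\lambda)$. Let $E_x$ denote expectation for a Poisson variable $X$ of mean $x$. Define

$$A=\frac1{|\varphi'(\lambda)|},\qquad H(x)=x-\lambda+A\big(\varphi(x)-\varphi(\lambda)\big),\qquad G(x)=xH(x).$$

Direct calculation gives $Ae^{-\lambda}=2(1-h)$ and $G''(x)=2-Ae^{-x}$. Also $H(\lambda)=H'(\lambda)=0$, so $G''(\lambda)=2h$ and $H''(\lambda)=2h/\lambda$.

A species seen $k$ times receives the weight $w(k)$, where $w(0)=0$ and, for $k\ge1$,

$$w(k)=k(k-1)-\lambda k+A\big(1-k\varphi(\lambda)\big)=(k-\lambda)^2-k-2(1-h)(k-1-\lambda). \tag{9}$$

The first form shows that $E_xw=G(x)$ and

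$$W:=\sum_iw(M_i)=C-M\lambda+A\big(D-M\varphi(\lambda)\big). \tag{10}$$

Since $\varphi(x)=\int_0^1e^{-tx}dt$, we have $(-1)^r\varphi^{(r)}(x)\asymp(1+x)^{-r-1}$ for each fixed $r$. Hence $A\asymp(1+\lambda)^2$, and $H$ is convex. Comparing $\varphi''$ with the second derivative of $1/(1+x)$ gives the first estimate below. Taylor's theorem gives the second.

$$H(x)\asymp\frac{(x-\lambda)^2}{1+x},\qquad H(x)=(1+O(\eta))\,\lambda h\,(x/\lambda-1)^2\quad\text{for }|x/\lambda-1|\le\eta\le\tfrac12. \tag{11}$$

We next need moments of $w$. We have $\operatorname{Cov}_x(w,X)=xG'(x)$. At $x=\lambda$, the weight is therefore orthogonal to $X$ and to $1_{\{X\ge1\}}$, and

$$E_\lambda w^2=E_\lambda[wX(X-1)]=\lambda^2(G+2G'+G'')(\lambda).$$

From (9), $w(1)=O(\lambda^2)$, $w(2)=O(\lambda(1+\lambda))$ and $w(k)=O((1+\lambda)^2k^2)$. To bound the fourth moment, use these estimates for $\lambda\le1$ and the second form in (9) for $\lambda>1$. Altogether,

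$$E_\lambda w=0,\qquad\operatorname{Cov}_\lambda(w,X)=0,\qquad E_\lambda w^2=2\lambda^2h,\qquad E_\lambda w^4=O(\lambda^3(1+\lambda)). \tag{12}$$

Let $O^*$ denote a bound up to a constant times a fixed power of $1+\lambda$. Treating $X=1$, $X=2$ and $X\ge3$ separately gives

$$E_x[(1+X)w^2+w^4]=O^*\big(x\max(x,\lambda)^2\big)\qquad(x\le1+2\lambda). \tag{13}$$

For larger $x$, use the first form in (9) and $\operatorname{Var}_xX(X-1)=4x^3+2x^2$. Thus, for all $x$,

$$\operatorname{Var}_xw=O^*\big(x\max(x,\lambda)^2\big). \tag{14}$$

To relate $H$ to the distance, let $S$ be a finite nonempty set, $r=1-p(S)$ and $\bar p=p(S)/|S|$. Then $\|p-U_S\|_1\le2r+\sum_S|p_i-\bar p|$. Since $\bar p$ minimises the sum of squares, every real $y$ satisfies

$$2\operatorname{dist}(p)\le2r+\Big(|S|\sum_{i\in S}(p_i-y)^2\Big)^{1/2}. \tag{15}$$

**Lemma 2.** *If $\operatorname{dist}(p)\ge\varepsilon$, then, uniformly in $M$, $\lambda$ and $p$,*

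$$\sum_ip_iH(Mp_i)\ge\big(1-O(\varepsilon^{1/3})\big)\,4\varepsilon^2\lambda h .$$

*Proof.* Write the sum as $\kappa\lambda h$. We have $\kappa>0$, since $p$ is not an equidistribution, and we may assume that $\varepsilon$ is small and $\kappa<4\varepsilon^2$. Put

$$\eta=\kappa^{1/6},\qquad y=\lambda/M,\qquad S=\{i:|p_i/y-1|\le\eta\}.$$

By (11) and convexity, $H(Mp_i)$ is at least a constant times $\eta^2\lambda h$ outside $S$. Hence $r=O(\kappa^{2/3})$.

On $S$ we have $p_i\ge(1-\eta)y$, so $|S|\le1/((1-\eta)y)$. Also, by (11), $\sum_Sp_i(p_i/y-1)^2\le(1+O(\eta))\kappa$. Together these give $|S|\sum_S(p_i-y)^2\le(1+O(\eta))\kappa$. Now (15) yields $2\varepsilon\le\sqrt\kappa\,(1+O(\kappa^{1/6}))$. ∎

### 4.3 The critical value

**Lemma 3.** *Let $\theta=\theta(M,d)$.*

*(i) For all $M$ and $d$, $C_\alpha(M,d)\le M\theta+O(1+\sigma(\theta))$, with a constant depending only on $\alpha$.*

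*(ii) If $d\to\infty$ and $\sigma(\theta)\to\infty$, then $C_\alpha(M,d)=M\theta+(z_\alpha+o(1))\sigma(\theta)$.*

*Proof.* Use family (Z) and the weight with $\lambda=\theta$. By (12), the variables $w(X_j)$ have mean zero and are uncorrelated with $X_j$. Their total variance is $2d\theta^2h(\theta)/(1-e^{-\theta})=\sigma(\theta)^2$. Given $T=M$, their sum is $C-M\theta$, by (10).

If $d\ge2$ and $M-d$ is large, (i) follows from Lemma 1(i) and Chebyshev's inequality. If $M-d$ is bounded, so is $C$. If $d=1$, then $\theta\ge M-1$ and $C\le M\theta$.

In (ii), we have $\tau^2\asymp d\theta\to\infty$. By (12), the sum of the fourth moments divided by $\sigma(\theta)^4$ is

$$O\big((1+\theta)^2/\sigma(\theta)^2\big)=O\big(\sigma(\theta)^{-2}+d^{-1}\big).$$

Lemma 1(ii) applies. ∎

### 4.4 The power of the test

Take any sequence $p\in\mathcal A(N,\varepsilon)$. Put $x_i=Mp_i$ and $\mu=MF_2\ge M/N$. Then $\sum x_i^2=M\mu\to\infty$. Counting pairs of pairs gives

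$$EC=(M-1)\mu,\qquad\operatorname{Var}C\le2M\mu+V,\qquad V:=4M^3(F_3-F_2^2)\le4(M\mu)^{3/2}. \tag{16}$$

In particular, $C/(M\mu)\to1$ in probability. We distinguish two cases.

#### Case 1: $\mu\le(\log M)^3$

Here $\max p_i\le\sqrt{F_2}\to0$, so Lemma 1 is available for family (P). Define $\lambda$ by $\varphi(\lambda)=\sum p_i\varphi(x_i)$. Jensen's inequality gives $0<\lambda\le\mu$. Put

$$\Delta=\sum_iG(x_i)=M(\mu-\lambda),\qquad\hat\lambda=\theta(M,D).$$

We have $M-D=\sum(M_i-1)_+$. For a Poisson variable, the variance of $(X-1)_+$ is at most a constant times its mean. These means sum to $M(1-\varphi(\lambda))\le M\lambda/2$. Lemma 1(i) therefore gives $D-M\varphi(\lambda)=O_P(\sqrt{M\mu})$. On $[0,2\mu]$, $|\varphi'|$ is at least a constant times $(1+\mu)^{-2}$, so

$$\hat\lambda-\lambda=O_P\big((1+\mu)^2\sqrt{\mu/M}\big)=o_P(\mu). \tag{17}$$

If $\lambda/\mu$ has a limit below 1, Lemma 3(i) gives $C_\alpha(M,D)\le M\lambda+o_P(M\mu)$, and the power tends to 1.

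Assume from now on that $\lambda/\mu\to1$, and write $\sigma=\sigma(\lambda)$. Then $\sigma\ge(1-o(1))\sigma_*\to\infty$ and $\sigma^2\asymp M\lambda^2/(1+\lambda)$. Every fixed power of $1+\lambda$ is $o(\sigma^a)$ for every $a>0$, because $\sigma^2$ is at least of order $M$ when $\lambda\ge1$.

*Reduction to $W$.* By (10), (11) and (17),

$$W-(C-M\hat\lambda)=MH(\hat\lambda)=O_P\big(\lambda(1+\lambda)^4\big)=o_P(\sigma).$$

Moreover, $D\to\infty$ and $\sigma(\hat\lambda)/\sigma\to1$ in probability. By Lemma 3(ii), the test rejects when $W>(z_\alpha+o_P(1))\sigma$. Lemma 2 gives

$$\Delta\ge(2-o(1))\varepsilon^2\sigma^2\ge(u_0-o(1))\sigma. \tag{18}$$

It remains to control $W-\Delta$. Put $\eta=\sigma^{-1/8}$, and call species $i$ *regular* if $|x_i-\lambda|\le\eta\lambda$.

*Irregular species.* For these, $\max(x_i,\lambda)\le2|x_i-\lambda|/\eta$. By (11), $G(x)$ is at least a constant times $x^2$ for $x\ge1+2\lambda$, so $\max x_i=O^*(1+\sqrt\Delta)$. Using (11) again,

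$$\sum_{\rm irreg}x_i\max(x_i,\lambda)^2=O\Big(\eta^{-2}\sum_i(1+x_i)G(x_i)\Big)=O^*\big((\sigma+\Delta)^{7/4}\big). \tag{19}$$

By (14) and Lemma 1(i), these species contribute $o_P(\sigma+\Delta)$ to $W-\Delta$.

*Regular species.* For $|x-\lambda|\le\eta\lambda$, Eq. (13) gives

$$\frac d{dx}E_xw^2=E_x[w^2(X/x-1)]=O^*(\lambda^2).$$

In the same range, $G(x)=O(\eta^2\lambda^3)$ and $G''(x)=2h+A(e^{-\lambda}-e^{-x})=O^*(\lambda)$. Hence, uniformly in that range,

$$\operatorname{Var}_xw=(1+o(1))2\lambda^2h,\qquad E_xw^4=O^*(\lambda^3),\qquad\operatorname{Cov}_x(w,X)=O^*(\eta\lambda^3). \tag{20}$$

There are at most $M/((1-\eta)\lambda)$ regular species, so they contribute $O_P(\sigma)$ to $W-\Delta$. If $\Delta/\sigma\to\infty$, the power therefore tends to 1.

Suppose finally that $\Delta=O(\sigma)$. Then (19) gives $\sum_{\rm irreg}x_i=O^*(\sigma^{7/4}/\lambda^2)=o(M)$. So there are $(1+o(1))M/\lambda$ regular species. By (20):

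* their variances sum to $(1+o(1))\sigma^2$;
* their fourth central moments sum to $O^*(\sigma^2)=o(\sigma^4)$;
* their covariances with $T$ sum to $O^*(\eta M\lambda^2)=o(\sigma\sqrt M)$.

Apply Lemma 1(ii), with $Y_i=(w(X_i)-G(x_i))/\sigma$ for regular species and $Y_i=0$ otherwise. It shows that $(W-\Delta)/\sigma$ is asymptotically standard normal. With (18), this proves (4) in Case 1.

#### Case 2: $\mu>(\log M)^3$

Put $\bar\sigma^2=2M\mu\ge\sigma_*^2$. Since $\theta(M,d)\le M/d$, Lemma 3(i) gives

$$C_\alpha(M,d)\le M^2/d+O(\bar\sigma)\qquad\text{for }d\ge1/F_2. \tag{21}$$

So the power tends to 1 if $DF_2$ exceeds a fixed number greater than 1 with probability tending to 1.

*A lower bound for $D$.* Let $t=2\log\min(M,N)$. Then $t=o(\mu)$, and $t=o(\varepsilon^2M)$ by (7). Put

$$S=\{i:x_i\ge t\},\qquad s=|S|,\qquad r=1-p(S),\qquad\bar p=p(S)/s,\qquad\gamma_S=s\sum_S(p_i-\bar p)^2 .$$

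The set $S$ is nonempty, since $\max x_i\ge\mu$. Each of its species is missed with probability at most $e^{-t}$, and $1/F_2\le\min(M,N)$. By a union bound, any $\lceil2/F_2\rceil$ prescribed species of $S$ are all seen with probability tending to 1. If $s\ge2/F_2$, we are done by (21). Otherwise, all of $S$ is seen with probability tending to 1.

The number of observed species outside $S$ has mean at least $Mr\varphi(t)\ge Mr/(2t)$. Its variance is at most its mean, because the indicators are negatively correlated. Passing to a subsequence, define

$$d_0=s+\frac{Mr}{4t}\quad\text{if }Mr/t\to\infty,\qquad d_0=s\quad\text{if }Mr/t\text{ is bounded}.$$

In either case $P(D\ge d_0)\to1$. Put $\gamma=d_0F_2-1$. We have

$$sF_2\ge\gamma_S+(1-r)^2,\qquad 2\varepsilon\le2r+\sqrt{\gamma_S},$$

the second by (15). If $Mr/t$ is bounded, then $r=o(\varepsilon^2)$ and $\gamma\ge\gamma_S-2r$. If $Mr/t\to\infty$, then $\gamma\ge\gamma_S+(\mu/(4t)-2)r$, with $\mu/t\to\infty$. In the latter case, treat $r\le\varepsilon^{3/2}$ and $r>\varepsilon^{3/2}$ separately. Both cases give

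$$\gamma\ge(4-o(1))\varepsilon^2,\qquad\gamma_S=O(\gamma),\qquad r=o(\gamma).$$

By (21) we may assume $\gamma\to0$, and then $sF_2\to1$. The standardised signal $b=\gamma\bar\sigma/2$ satisfies $b\ge u_0-o(1)$, and

$$M^2/d_0=M\mu-(1-o(1))\,b\bar\sigma. \tag{22}$$

*Fluctuations of $C$.* We have

$$\max p_i\le\bar p+\sqrt{\gamma_S/s}=O\big(F_2+\sqrt{\gamma F_2}\big).$$

Since $p_i\le\bar p$ outside $S$,

$$F_3-F_2^2\le\sum_ip_i(p_i-\bar p)^2\le\frac{\gamma_S}s\max p_i+r\bar p^{\,2}.$$

It follows that

$$V/\bar\sigma^2=O\big(b(\sqrt{F_2}+\sqrt\gamma)\big). \tag{23}$$

If $b\to\infty$, then (16), (21)–(23) and Chebyshev's inequality show that the power tends to 1.

Suppose that $b$ is bounded. By (7), $b$ is at least a constant times $\sqrt{NF_2}$, so $F_2\to0$. Hence $V=o(\bar\sigma^2)$ and $\max p_i^2=o(F_2)$. Write

$$C-M\mu=\sum_i\big[(M_i-x_i)^2-M_i\big]+2\sum_ix_i(M_i-x_i).$$

The last term has mean zero and variance $V$, so it is negligible. Under $E_x$, the variable $(X-x)^2-X$ has mean zero, variance $2x^2$ and fourth moment $O(x^2+x^4)$, and it is uncorrelated with $X$. By Lemma 1(ii), $(C-M\mu)/\bar\sigma$ is asymptotically standard normal.

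Finally, uniformly for $d\ge d_0$,

$$C_\alpha(M,d)\le M^2/d_0+(z_\alpha+o(1))\bar\sigma .$$

For $d\ge(1+\bar\sigma^{-1/2})d_0$ this follows from (21). For smaller $d$ we have $d\to\infty$, $\theta(M,d)\sim\mu\to\infty$ and $\sigma(\theta)\sim\bar\sigma$, so it follows from Lemma 3(ii). Together with (22), this proves (4) in Case 2. ∎

### 4.5 No test does better

We compare two random populations. The equidistributed one has a slightly different number of species, chosen to imitate the alternative. Diakonikolas, Kane and Stewart (2018) use an adjustment of this kind. Here it must depend on the sampling density to give the sharp constant.

Fix a small $\eta>0$ and put

$$M'=(1+\eta)M,\qquad\lambda=\frac{M'}{(1-\eta)N},\qquad\rho=2(1+\eta)\varepsilon,\qquad t_\pm=h\rho^2\pm\rho,$$

where $h=h(\lambda)$. By (7), $\rho^2(1+\lambda)\to0$.

* Population 0 has a Poisson number of species, with mean $M'/\lambda$. Each has rate $\lambda$.
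* Population 1 has independent Poisson numbers $n_\pm$ of species with rates $x_\pm=\lambda(1+t_\pm)$. Their means are $M'/(2x_\pm)$.

Each species is observed a Poisson number of times, with mean equal to its rate. Let $K_k$ be the number of species seen exactly $k\ge1$ times.

*Reduction to the $K_k$.* In both populations there are at most $N$ species with probability tending to 1. The number of observed individuals has mean $M'$ and variance $O(M(1+\lambda))=o(M^2)$. It is therefore at least $M$ with probability tending to 1.

In population 1, normalise the rates to probabilities $p_+>p_-$, and pair off species of the two kinds as far as possible. An equidistribution gives each species either zero or one common value. Since $p_+-p_-\le p_-$, each pair contributes at least $p_+-p_-$ to the $\ell_1$ distance. Thus

$$2\operatorname{dist}(p)\ge\min(n_+,n_-)(p_+-p_-)=(1+o_P(1))\rho ,$$

and $p\in\mathcal A(N,\varepsilon)$ with probability tending to 1.

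Any test on $M$ observations now gives a rule based on the $K_k$. Assign distinct random labels from $\{1,\dots,N\}$ to the observed species, put the individuals in random order, and apply the test to the first $M$. Accept if this is impossible. Given a population of at most $N$ species and a total of at least $M$, the test receives independent draws from the randomly labelled population.

The rule therefore has level at most $\alpha+o(1)$ under population 0. Its power under population 1 is at least the minimal power of the test, less $o(1)$.

*The likelihood ratio.* In both populations the $K_k$ are independent Poisson variables. Their means are $\nu_k$ and $\nu_k(1+\xi_k)$ respectively, where

$$\nu_k=M'\frac{e^{-\lambda}\lambda^{k-1}}{k!},\qquad 1+\xi_k=\frac{e_{t_+}(k)+e_{t_-}(k)}2,\qquad e_t(k)=e^{-\lambda t}(1+t)^{k-1}.$$

Expand $e_t=\sum_ra_rt^r$. Then

$$a_0=1,\qquad a_1(k)=k-1-\lambda,\qquad 2a_2(k)=(k-1-\lambda)^2-(k-1).$$

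Comparison with (9) shows that

$$w=2a_2+2h\,a_1. \tag{24}$$

This identity dictates the shift $h\rho^2$ in $t_\pm$.

Use the norm $\|f\|^2=\sum_k\nu_k|f(k)|^2$. By (12), $\|w\|^2=2M'\lambda h\asymp M'\lambda^2/(1+\lambda)$. Summing the exponential series gives, for complex $t$,

$$\|e_t\|^2=M'e^{\lambda|t|^2}\varphi\big(\lambda|1+t|^2\big).$$

On the circle $|t|=\lambda^{-1/2}$ this is $O(M'/(1+\lambda))$, as one sees by treating $\lambda\le4$ and $\lambda>4$ separately. Cauchy's estimate then gives $\|a_r\|=O(\lambda^{r/2-1}\|w\|)$, uniformly in $r$.

The moments $m_r=(t_+^r+t_-^r)/2$ satisfy

$$m_1=h\rho^2,\qquad m_2=\rho^2+h^2\rho^4,\qquad|m_3|\le4\rho^4,\qquad|m_r|\le(2\rho)^r.$$

Since $\xi=\sum_{r\ge1}m_ra_r$ and $\rho^2\lambda\to0$, Eq. (24) yields

$$\big\|\xi-\tfrac12\rho^2w\big\|=O\big(\rho^4(1+\lambda)\|w\|\big)=o(\rho^2\|w\|). \tag{25}$$

Hence $\|\xi\|^2\sim\rho^4M'\lambda h/2$. Along a subsequence, $\|\xi\|$ converges to a number $u_\eta$, and by (3) these numbers tend to $u_0$ as $\eta\to0$.

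By (12), $\sum\nu_k(\rho^2w(k))^4=O(\rho^4(1+\lambda)^2)\to0$. With (25), this gives the Lindeberg condition

$$\sum_k\nu_k\xi_k^2\,1_{\{|\xi_k|>\delta\}}\to0\qquad\text{for every }\delta>0 .$$

Under population 0, three facts follow:

* $\sum(K_k-\nu_k)\xi_k$ converges in law to $\mathcal N(0,u_\eta^2)$;
* $\sum K_k\xi_k^2\to u_\eta^2$ in probability;
* $\max\{|\xi_k|:K_k>0\}\to0$ in probability.

The log-likelihood ratio $\sum_k[K_k\log(1+\xi_k)-\nu_k\xi_k]$ therefore converges in law to $\mathcal N(-u_\eta^2/2,u_\eta^2)$. By Le Cam's third lemma (van der Vaart, 1998, Ch. 6), it converges to $\mathcal N(u_\eta^2/2,u_\eta^2)$ under population 1.

The Neyman–Pearson lemma now bounds the limiting power of any rule of asymptotic level $\alpha$ by $\Phi(u_\eta-z_\alpha)$. Letting $\eta\to0$ proves (5). Only distributions supported in $\{1,\dots,N\}$ were used. ∎

## 5 Discussion

The number of observed species and the number of coinciding pairs suffice for an asymptotically minimax test of equidistribution. No other use of the data, including a comparison of all the estimates of Pöschel and Freund, can guarantee greater limiting power at the same level.

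The two terms in the bound of Diakonikolas, Kane and Stewart are the two ends of the single relation (6). In sparse samples, a change in the number of species can account for any small excess of pairs. The evidence then comes from triples, and $h(x)\sim x/3$. In dense samples the number of species is effectively observed, and $h$ tends to 1.

The level of the test holds for every finite sample, but the power statement is asymptotic, and we have given no rate of convergence. The constant is determined for small $\varepsilon$ and fixed error probabilities. We have not determined it for fixed $\varepsilon$, where the critical sample contains only a bounded number of triples. Very small error probabilities may call for a modified statistic, as they do when the species are known (Gupta and Price, 2022).
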